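\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tail}{\mathrm{Tail}_{f'}}

\title[A short proof of the nonlocal Harnack inequality]{A short proof of the Harnack inequality for nonlocal problems with non-standard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Harnack inequality of Chaker, Kim and Weidner for nonlocal De Giorgi classes with non-standard growth, with a constant that stays bounded as the order $s$ tends to $1$. The main step is an isoperimetric inequality for functions in these classes which holds uniformly in $s\in[s_0,1)$. No Sobolev embedding, compactness argument or covering lemma is needed.
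\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The purpose of this article is to give an elementary proof of the full Harnack inequality for nonlocal problems with non-standard growth, which is due to Chaker, Kim and Weidner \cite{CKW23}. We start from the definition of the underlying De Giorgi class and prove every estimate that we use.

We first describe the setting. Let $\Omega\subset\Rd$ be open, $0<s_0\le s<1$ and $1<p\le q$. By a \emph{growth function} we mean a convex, strictly increasing, differentiable function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$, $f(1)=1$ and
\begin{equation}\label{eq:pq}\tag{$f_p^q$}
pf(t)\le tf'(t)\le qf(t)\qquad\text{for all }t\ge0.
\end{equation}
The model problem is to minimize
\begin{equation}\label{eq:functional}
(1-s)\iint_{(\Omega^c\times\Omega^c)^c}f\left(\frac{|u(x)-u(y)|}{|x-y|^s}\right)\frac{k(x,y)}{|x-y|^d}\dy\dx,
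\end{equation}
where $k$ is measurable and symmetric with $\Lambda^{-1}\le k\le\Lambda$. Local minimizers satisfy Caccioppoli inequalities, and these inequalities define the De Giorgi class $G(\Omega;q,c,s,f)$, see Definition~\ref{def:DG}. The result that we reprove is \cite[Theorem~1.1]{CKW23}.

\begin{theorem}\label{thm:harnack}
Let $0<s_0\le s<1$, $1<p\le q$, $c>0$, and let $f$ be a growth function. If $u\in G(\Omega;q,c,s,f)$ and $u\ge0$ in a ball $B_R(x_0)\subset\Omega$, then
\begin{equation}\label{eq:harnack}
\sup_{B_{R/2}(x_0)}u\le C\left(\inf_{B_{R/2}(x_0)}u+\Tail(u_-;x_0,R)\right),
\end{equation}
where $C=C(d,s_0,p,q,c)$.
\end{theorem}

Here, with $(f')^{-1}(y)=\inf\{t:f'(t)\ge y\}$, the tail is
\[
\Tail(u;x_0,R)=R^s(f')^{-1}\left((1-s)R^s\int_{\Rd\setminus B_R(x_0)}f'\left(\frac{|u(y)|}{|y-x_0|^s}\right)\frac{\dy}{|y-x_0|^{d+s}}\right).
\]
For local De Giorgi classes, the Harnack inequality goes back to DiBenedetto and Trudinger \cite{DT84}. In the nonlocal case with $f(t)=t^p$, it was proved by Di Castro, Kuusi and Palatucci \cite{DKP14} for weak solutions and by Cozzi \cite{Coz17} for De Giorgi classes. Equations with general growth are also treated in \cite{FZ22,BKS23}.

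By \cite[Theorems~6.2 and~7.3]{CKW22}, local minimizers of \eqref{eq:functional} and weak solutions to the associated equations considered there belong to $G(\Omega;q,c,s,f)$ with $c=c(d,q,\Lambda)$. As in \cite{CKW23}, this gives the following consequence.

\begin{corollary}
Every such minimizer or weak solution that is nonnegative in $B_R(x_0)\subset\Omega$ satisfies \eqref{eq:harnack} with $C=C(d,s_0,p,q,\Lambda)$.
\end{corollary}

Let us compare our argument with the earlier ones. The proof in \cite{CKW23} combines a supremum estimate based on the fractional Sobolev inequality, its extension to small exponents, a tail estimate, and a weak Harnack inequality. The last of these rests on the Krylov--Safonov covering lemma and on the growth lemma \cite[Theorem~4.1]{CKW22}. Following \cite{Coz17}, the growth lemma needs a second De Giorgi iteration and two separate arguments, according to the size of $s$. For $s$ away from $1$ one uses the mixed term in the Caccioppoli inequality. For $s$ close to $1$ one uses the isoperimetric inequality \cite[Proposition~5.1]{Coz17}, which is obtained by compactness. Cozzi and Sanz-Perela \cite{CS26} recently proved an isoperimetric inequality in $W^{s,p}$ whenever $sp\ge1$, with constants depending on $s$. No such inequality holds for $sp<1$.

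Our main simplification is Lemma~\ref{lem:iso}, an isoperimetric inequality with a small error term for functions in the De Giorgi class. It comes from a pointwise estimate that uses the energy and the mixed term together, and it covers all $s\in[s_0,1)$ at once. We have not found it in the literature. In addition, we carry out De Giorgi's iteration only once, and we need neither a weak Harnack inequality in integral form nor a supremum estimate with small exponents. The only functional inequality in the proof is a Poincar\'e inequality, which follows from convexity.

Several ideas are borrowed. The closest predecessor of Lemma~\ref{lem:iso} is an inequality of Adimurthi, Prasad and Tewary \cite{APT22}, who also estimate the $L^1$-oscillation of a truncation. Their bound contains a jump term. We control the jumps by the mixed term, whose usefulness is known from \cite{CCV11,Coz17}. The passage to a seminorm with exponent $1$ and slightly smaller order appears in the proof of local boundedness in \cite{CKW23}. The Poincar\'e inequality and its proof by subdivision of increments are of the kind found in \cite{BBM01,Pon04}. The iteration and the pigeonhole argument over levels are De Giorgi's \cite{DG57}. Running an iteration with a Faber--Krahn type inequality in place of the Sobolev inequality is familiar from \cite{Gri91}. The tail estimate within Lemma~\ref{lem:sup} follows \cite{DKP14,Coz17,CKW23}. Finally, avoiding the covering lemma by means of a polynomial lower bound is a classical device, see \cite{DiB89,DMV19}. For nonlocal classes with $f(t)=t^p$, a proof without the covering lemma is given in \cite{CCMV25}; see also \cite{CN25}.

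\subsection*{Notation}
We write $B_r=B_r(0)$ and $u_\pm=\max\{\pm u,0\}$. Suprema and infima of functions are essential ones, and inequalities between functions hold almost everywhere. All constants may depend on $d,s_0,p,q,c$, but not on $s$ or $f$. Any further dependence is indicated in the statements. The value of $C$ may change between occurrences.

\subsection*{Outline}
Section~\ref{sec:preliminaries} contains the definitions, their scaling properties and the Poincar\'e inequality. We prove local boundedness in Section~\ref{sec:locbdd}, the growth lemma in Section~\ref{sec:growth}, and Theorem~\ref{thm:harnack} in Section~\ref{sec:harnack}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Properties of growth functions}
By \eqref{eq:pq}, $t^{-p}f(t)$ is nondecreasing and $t^{-q}f(t)$ is nonincreasing. This is \eqref{eq:f} below, and the other two lines follow from it and \eqref{eq:pq}. For $\lambda\ge1$ and $t\ge0$,
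\begin{gather}
\lambda^pf(t)\le f(\lambda t)\le\lambda^qf(t),\label{eq:f}\\
\lambda\le\lambda^p\le f(\lambda)\le\lambda^q,\qquad \lambda^{p-1}\le f'(\lambda)\le q\lambda^{q-1},\qquad f'(0)=0,\label{eq:f1}\\
f'(\lambda t)\le q\lambda^{q-1}f'(t).\label{eq:fprime}
\end{gather}
At unit scale we measure tails by
\[
T_f(v)=(1-s)\int_{\Rd\setminus B_1}f'\left(\frac{|v(y)|}{|y|^s}\right)\frac{\dy}{|y|^{d+s}}.
\]
Since $f'(a+b)\le f'(2a)+f'(2b)$ and $s\ge s_0$, it follows from \eqref{eq:f1} and \eqref{eq:fprime} that
\begin{equation}\label{eq:Tadd}
T_f(|v|+3)\le C\,(1+T_f(v)).
\end{equation}

\subsection{Function spaces and De Giorgi classes}
Set
\[
\Phi_{W^{s,f}(\Omega)}(u)=(1-s)\int_\Omega\int_\Omega f\left(\frac{|u(x)-u(y)|}{|x-y|^s}\right)\frac{\dy\dx}{|x-y|^d}.
\]
A measurable function $u:\Rd\to\R$ belongs to $V^{s,f}(\Omega|\Rd)$ if $f(|u|)\in L^1(\Omega)$ and \eqref{eq:functional} is finite for $k\equiv1$.

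\begin{definition}[De Giorgi classes, \cite{CKW22,CKW23}]\label{def:DG}
The class $G_+(\Omega;q,c,s,f)$ consists of all $u\in V^{s,f}(\Omega|\Rd)$ with the following property. Whenever $B_R(x_0)\subset\Omega$, $0<r<R$ and $k\in\R$, the functions $w_\pm=(u-k)_\pm$ satisfy
\begin{equation}\label{eq:DG}
\begin{split}
&\Phi_{W^{s,f}(B_r(x_0))}(w_+)+(1-s)\int_{B_r(x_0)}\int_{\{u<k\}}f'\left(\frac{w_-(y)}{|x-y|^s}\right)\frac{w_+(x)}{|x-y|^s}\frac{\dy\dx}{|x-y|^d}\\
&\le c\left(\frac R{R-r}\right)^q\int_{B_R(x_0)}f\left(\frac{w_+}{R^s}\right)\dx\\
&\quad+c\left(\frac R{R-r}\right)^{d+sq}\|w_+\|_{L^1(B_R(x_0))}(1-s)\int_{\Rd\setminus B_r(x_0)}f'\left(\frac{w_+(y)}{|y-x_0|^s}\right)\frac{\dy}{|y-x_0|^{d+s}}.
\end{split}
\end{equation}
Further, $G_-=\{u:-u\in G_+\}$ and $G=G_+\cap G_-$.
\end{definition}

We call the second term in \eqref{eq:DG} the \emph{mixed term}. Since $q,c,s$ are fixed, we write $G_\pm(\Omega;f)$ and $G(\Omega;f)$. Membership is preserved when $\Omega$ is replaced by a ball contained in it. On a ball it is also preserved when a constant is added to $u$.

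For $z\in\Rd$ and $r,H>0$, consider the rescaling
\begin{equation}\label{eq:scaling}
v(x)=\frac{u(z+rx)}H,\qquad\tilde f(t)=\frac{f(tH/r^s)}{f(H/r^s)}.
\end{equation}
Then $\tilde f$ is a growth function with the same $p$ and $q$. By a change of variables, each term of \eqref{eq:DG} for $(v,\tilde f)$ equals the corresponding term for $(u,f)$ divided by $r^df(H/r^s)$. Hence $u\in G_\pm(B_{\lambda r}(z);f)$ implies $v\in G_\pm(B_\lambda;\tilde f)$. Likewise,
\begin{equation}\label{eq:Tscaling}
T_{\tilde f}(v_-)=\frac H{f(H/r^s)}\,(1-s)\int_{\Rd\setminus B_r(z)}f'\left(\frac{u_-(y)}{|y-z|^s}\right)\frac{\dy}{|y-z|^{d+s}}.
\end{equation}
Because our constants do not depend on $f$, we can therefore work with fixed radii and levels.

\subsection{A Poincar\'e inequality}

\begin{lemma}\label{lem:poincare}
Let $\psi$ be a growth function or $\psi(t)=t$. For every ball $B$, measurable $v:B\to\R$, $\sigma\in(0,1)$ and $\rho>0$,
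\[
\rho^{-d}\int_B\int_{B\cap B_\rho(x)}\psi\left(\frac{|v(x)-v(y)|}{\rho^\sigma}\right)\dy\dx\le2q\,\Phi_{W^{\sigma,\psi}(B)}(v).
\]
\end{lemma}

\begin{proof}
Put $\delta(x,y)=|v(x)-v(y)|/|x-y|^\sigma$. Let $E(r)$ be the integral of $\psi(\delta(x,y))|x-y|^{-d}$ over all $x,y\in B$ with $r/2\le|x-y|<r$. The midpoint $z=(x+y)/2$ lies in $B$, and
\[
\psi(\delta(x,y))\le\psi\left(2^{1-\sigma}\,\frac{\delta(x,z)+\delta(z,y)}2\right)\le2^{(1-\sigma)q}\,\frac{\psi(\delta(x,z))+\psi(\delta(z,y))}2.
\]
For fixed $x$ we have $|x-y|^{-d}\dy=|x-z|^{-d}\,\mathrm dz$, and symmetrically for fixed $y$. Thus $E(r)\le2^{(1-\sigma)q}E(r/2)$. Using $1-2^{-t}\le t$, we get for every $r>0$
\[
\Phi_{W^{\sigma,\psi}(B)}(v)\ge(1-\sigma)\sum_{j\ge0}E(2^{-j}r)\ge\frac{1-\sigma}{1-2^{-(1-\sigma)q}}\,E(r)\ge\frac{E(r)}q.
\]
The left-hand side in the lemma is at most $\sum_{j\ge0}2^{-jd}E(2^{-j}\rho)\le2\sup_rE(r)$.
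\end{proof}

\section{Local boundedness}\label{sec:locbdd}

The following form of De Giorgi's lemma will supply both the upper and the lower bounds.

\begin{theorem}\label{thm:locbdd}
For every $K>0$ there is $\eps_0=\eps_0(K)>0$ such that, if $v\in G_+(B_4;f)$ satisfies
\[
T_f(v_+)\le K\qquad\text{and}\qquad\int_{B_2\cap\{v>1\}}f(v)\dx\le\eps_0,
\]
then $v\le2$ in $B_1$.
\end{theorem}

\begin{proof}
For $j\ge0$ let $r_j=1+2^{-j}$, $k_j=2-2^{-j}$ and
\[
w_j=(v-k_j)_+,\qquad A_j=B_{r_j}\cap\{v>k_j\},\qquad Y_j=\int_{A_j}f(v)\dx\le\eps_0.
\]
On $A_j$ we have $1\le v\le f(v)$ and $w_j\le v$. Hence $|A_j|$, $\|w_j\|_{L^1(B_{r_j})}$ and $\int_{B_{r_j}}f(w_j/r_j^s)\dx$ are all at most $Y_j$. So it suffices to show $Y_j\to0$, and we may assume $Y_j>0$ for all $j$. With $B=B_{r_{j+1}}$, inequality \eqref{eq:DG} gives
\begin{equation}\label{eq:cacc}
\Phi_{W^{s,f}(B)}(w_j)\le C2^{(d+q)j}Y_j.
\end{equation}

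Define $\rho$ by $|B_{\rho/2}|=2Y_j$. We require $\eps_0\le|B_{1/2}|/2$, so that $\rho\le1$. For $x\in B$, the set $B\cap B_\rho(x)$ contains a ball of radius $\rho/2$. Since $|A_j|\le Y_j$, the function $w_j$ vanishes on at least half of that ball. Lemma~\ref{lem:poincare} therefore yields
\begin{equation}\label{eq:FK}
\int_Bf(w_j/\rho^s)\dx\le C\,\Phi_{W^{s,f}(B)}(w_j).
\end{equation}
On $A_{j+1}$ we have $w_j/v\ge1-k_j/k_{j+1}\ge2^{-j-2}$, so $f(v)\le2^{q(j+2)}\rho^{s_0}f(w_j/\rho^s)$ by \eqref{eq:f}. Together with \eqref{eq:cacc} and \eqref{eq:FK}, this shows
\[
Y_{j+1}\le C_0b^jY_j^{1+\alpha},\qquad\text{where }b=2^{d+2q},\quad\alpha=s_0/d,\quad C_0=C_0(K).
\]
If also $C_0\eps_0^\alpha\le b^{-1/\alpha}$, induction gives $Y_j\le b^{-j/\alpha}\eps_0\to0$.
\end{proof}

\section{Growth lemma}\label{sec:growth}

In this section we fix $K>0$ and consider functions satisfying
\begin{equation}\label{eq:super}
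v\in G_-(B_4;f),\qquad v\ge0\ \text{ in }B_4,\qquad T_f(v_-)\le K.
\end{equation}
Our aim is to turn information on the measure of a level set into a pointwise lower bound.

\begin{theorem}\label{thm:growth}
For every $\gamma>0$ there is $M=M(\gamma,K)\ge1$ such that, if $v$ satisfies \eqref{eq:super} and $|B_2\cap\{v\ge M\}|\ge\gamma$, then $v\ge1$ in $B_1$.
\end{theorem}

We first record the Caccioppoli inequality at level $2$. Let $w_\pm=(v-2)_\pm$, $\mathrm d\mu=(1-s)|x-y|^{-d}\dy\dx$ and
\[
e_1(x,y)=f\left(\frac{|w_-(x)-w_-(y)|}{|x-y|^s}\right),\qquad e_2(x,y)=f'\left(\frac{w_+(y)}{|x-y|^s}\right)\frac{w_-(x)}{|x-y|^s}.
\]
By \eqref{eq:super} and \eqref{eq:Tadd}, we have $w_-\le2$ in $B_4$ and $T_f(w_-)\le C(1+K)$. Also $e_2(x,y)=0$ if $v(y)\le2$. Hence \eqref{eq:DG}, applied to $-v$ with $k=-2$ on the balls $B_2\subset B_4$, gives
\begin{equation}\label{eq:energy}
\iint_{B_2\times B_2}e_1\dmu+\iint_{B_2\times\Rd}e_2\dmu\le C(K).
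\end{equation}

\begin{lemma}\label{lem:iso}
There is $C=C(K)$ such that, for every $v$ satisfying \eqref{eq:super} and every $L\ge1$,
\[
|B_2\cap\{v\le1\}|\,|B_2\cap\{v\ge2\}|\le CL\,|B_2\cap\{1<v\le6L\}|+CL^{1-p}.
\]
\end{lemma}

\begin{proof}
Let $D=B_2\cap\{1<v\le6L\}$, $\phi=\min\{w_-,1\}$ and $\tau(x,y)=(\phi(x)-\phi(y))_+/|x-y|^s$. We claim that
\begin{equation}\label{eq:pointwise}
\tau(x,y)\le L\,\mathbf 1_D(y)+L^{1-p}\big(e_1(x,y)+e_2(x,y)\big)\qquad\text{for }x,y\in B_2.
\end{equation}
There are three possibilities for $y$, and we use \eqref{eq:f1} in the last two.
\begin{itemize}
\item If $v(y)\le1$, then $\phi(y)=1$ and $\tau=0$.
\item If $y\in D$, then either $\tau\le L$, or $\tau\le L^{1-p}\tau^p\le L^{1-p}f(\tau)\le L^{1-p}e_1$.
\item If $v(y)>6L$, then $w_+(y)\ge4L\ge L|x-y|^s$, so $e_2\ge f'(L)\tau\ge L^{p-1}\tau$.
\end{itemize}
This proves \eqref{eq:pointwise}.

Note that $\phi=1$ on $\{v\le1\}$ and $\phi=0$ on $\{v\ge2\}$. We apply Lemma~\ref{lem:poincare} to $\phi$ with $\psi(t)=t$, $\rho=4$ and $\sigma=s^2$. Since $1-\sigma\le2(1-s)$ and $s-\sigma=s(1-s)$, we obtain
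\[
|B_2\cap\{v\le1\}|\,|B_2\cap\{v\ge2\}|\le\int_{B_2}\int_{B_2}|\phi(x)-\phi(y)|\dy\dx\le C\iint_{B_2\times B_2}\tau\,|x-y|^{s(1-s)}\dmu.
\]
Now insert \eqref{eq:pointwise}. Its first term contributes at most $CL|D|$, because
\[
(1-s)\int_{B_4(y)}|x-y|^{s(1-s)-d}\dx=\frac{4^{s(1-s)}d\,|B_1|}s\le\frac{4d\,|B_1|}{s_0}.
\]
Its second term contributes at most $CL^{1-p}$, by \eqref{eq:energy} and $|x-y|^{s(1-s)}\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
For an integer $L\ge1$ to be chosen, put $H_i=2(6L)^i$ and $M=H_{L^2}$. Since $H_i\le f(H_i)$, formula \eqref{eq:Tscaling} shows that $v/H_i$ satisfies \eqref{eq:super} with a rescaled growth function and the same $K$. For $0\le i<L^2$ we have $2\le H_i\le M/2$, so Lemma~\ref{lem:iso} applied to $v/H_i$ gives
\[
\gamma\,|B_2\cap\{v\le2\}|\le CL\,|B_2\cap\{H_i<v\le H_{i+1}\}|+CL^{1-p}.
\]
The $L^2$ sets on the right are disjoint, so one of them has measure at most $|B_2|/L^2$. Consequently $\bar v=3-v$ satisfies
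\[
\int_{B_2\cap\{\bar v>1\}}f(\bar v)\dx\le3^q\,|B_2\cap\{v\le2\}|\le\frac{C(K)}\gamma\left(L^{-1}+L^{1-p}\right).
\]
Moreover, $\bar v\in G_+(B_4;f)$ and $T_f(\bar v_+)\le C(1+K)$ by \eqref{eq:Tadd}. For $L=L(\gamma,K)$ large, Theorem~\ref{thm:locbdd} yields $\bar v\le2$ in $B_1$, which is the assertion.
\end{proof}

\section{Harnack inequality}\label{sec:harnack}

Before proving Theorem~\ref{thm:harnack}, we observe that under \eqref{eq:super} the assumption on $T_f(v_+)$ in Theorem~\ref{thm:locbdd} can be dropped.

\begin{lemma}\label{lem:sup}
There is $\eps_1=\eps_1(K)>0$ such that, if $v\in G(B_4;f)$ satisfies \eqref{eq:super} and $\int_{B_2\cap\{v>1\}}f(v)\dx\le\eps_1$, then $v\le2$ in $B_1$.
\end{lemma}

\begin{proof}
If $\eps_1\le|B_2|/2$, then $A=B_2\cap\{v\le1\}$ has measure at least $|B_2|/2$. Let $w_\pm=(v-2)_\pm$ as before. For $x\in A$ and $|y|\ge1$ we have $w_-(x)\ge1$ and $|x-y|\le3|y|$. By \eqref{eq:fprime} and \eqref{eq:energy},
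\[
|A|\,T_f(w_+)\le C\iint_{B_2\times\Rd}e_2\dmu\le C(K).
\]
Thus $T_f(v_+)\le C(K)$ by \eqref{eq:Tadd}, and Theorem~\ref{thm:locbdd} applies if $\eps_1$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
\emph{Step 1: Normalization.} We may assume that the tail in \eqref{eq:harnack} is finite. Take any $H>\Tail(u_-;x_0,R)$, and let $v,\tilde f$ be given by \eqref{eq:scaling} with $z=x_0$ and $r=R$. With $a=H/R^s$, the definition of the tail and \eqref{eq:Tscaling} give $T_{\tilde f}(v_-)\le af'(a)/f(a)\le q$. It suffices to prove $\sup_{B_{1/2}}(v+1)\le C\inf_{B_{1/2}}(v+1)$, since \eqref{eq:harnack} then follows as $H$ decreases to the tail. Renaming $(v+1,\tilde f)$ as $(u,f)$, we have
\[
u\in G(B_1;f),\qquad u\ge1\ \text{ in }B_1,\qquad T_f(u_-)\le q,
\]
and we must show that $\sup_{B_{1/2}}u\le Cm$, where $m=\inf_{B_{1/2}}u$.

From now on let $z\in B_{3/4}$, $0<r\le1/16$ and $H\ge1$, and let $v,\tilde f$ be as in \eqref{eq:scaling}. Then $B_{4r}(z)\subset B_1$ and $H\le f(H/r^s)$. Furthermore, $u_-=0$ in $B_1$ and $|y-z|\ge|y|/4$ for $|y|\ge1$. Hence $v\in G(B_4;\tilde f)$, and by \eqref{eq:Tscaling} and \eqref{eq:fprime} the pair $(v,\tilde f)$ satisfies \eqref{eq:super} with $K=q^24^{d+q}$. We fix this $K$ and omit it from the notation.

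\medskip
\emph{Step 2: Infima over small balls.} Let $I(z,r)=\inf_{B_r(z)}u\ge1$. For $H=2I(z,r)$ the conclusion of Theorem~\ref{thm:growth} fails. Therefore, for every $\gamma>0$,
\begin{equation}\label{eq:measure}
|B_{2r}(z)\cap\{u\ge2M(\gamma)I(z,r)\}|<\gamma r^d.
\end{equation}
For $\gamma=|B_{1/2}|$, this set has smaller measure than $B_{r/2}(z)$. With $Q=2M(|B_{1/2}|)$ we conclude
\begin{equation}\label{eq:doubling}
I(z,r/2)\le Q\,I(z,r).
\end{equation}
In particular, $I(z,\frac1{16})\le I(z',\frac1{32})\le Q\,I(z',\frac1{16})$ whenever $z,z'\in B_{3/4}$ and $|z-z'|\le\frac1{32}$. Forty such steps along a segment lead from $z$ to any point of $B_{1/2}$, so $I(z,\frac1{16})\le Q^{40}m$. Setting $r_j=2^{-j-4}$ and using \eqref{eq:doubling} again, we find
\begin{equation}\label{eq:inf}
I(z,r_j)\le Q^{j+40}m\qquad\text{for all }z\in B_{3/4},\ j\ge0.
\end{equation}

\medskip
\emph{Step 3: Suprema over small balls.} In terms of $u$, Lemma~\ref{lem:sup} states that
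\begin{equation}\label{eq:sup}
\int_{B_{2r}(z)\cap\{u>H\}}\frac{f(u/r^s)}{f(H/r^s)}\dx\le\eps_1r^d\qquad\Longrightarrow\qquad\sup_{B_r(z)}u\le2H.
\end{equation}
Since $f(u/r^s)\in L^1(B_1)$, the condition on the left holds for large $H$. Hence $u$ is bounded on each ball $B_{1/16}(z)$, and so on $B_{3/4}$.

Let $R_j=\frac34-2^{-j-2}$ and $S_j=\sup_{B_{R_j}}u$, so that $R_0=\frac12$ and $R_{j+1}=R_j+2r_j$. Given $z\in B_{R_j}$, choose
\[
r=r_j,\qquad\gamma=(4Q)^{-q}\eps_1,\qquad H=\frac{S_{j+1}}{4Q}+2M(\gamma)I(z,r_j).
\]
Then $u\le4QH$ in $B_{2r}(z)$, so the integrand in \eqref{eq:sup} is at most $(4Q)^q$. By \eqref{eq:measure}, the domain of integration has measure at most $\gamma r^d$. Thus \eqref{eq:sup} applies. Since $z\in B_{R_j}$ was arbitrary, \eqref{eq:inf} gives
\[
S_j\le\frac{S_{j+1}}{2Q}+C_1Q^jm,\qquad C_1=4M(\gamma)Q^{40}.
\]
Iterating, we obtain for every $n\ge1$
\[
\sup_{B_{1/2}}u=S_0\le(2Q)^{-n}\sup_{B_{3/4}}u+C_1m\sum_{j=0}^{n-1}2^{-j}.
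\]
Letting $n\to\infty$ yields $\sup_{B_{1/2}}u\le2C_1m$, and $C_1$ depends only on $d,s_0,p,q$ and $c$.
\end{proof}

\end{document}
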